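\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\bchi}{\underline{\chi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\DeclareMathOperator{\spn}{span}

\title{Tight Bounds on Fermionic Gaussian Rank for Well-Separated Superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian rank of a fermionic state is the least number of free-fermion, or matchgate, states whose span contains it. It measures the cost of the standard method for simulating matchgate circuits with non-Gaussian inputs. If a state has rank $r$, then $k$ copies have rank at most $r^k$, and a basic open problem is how much of this can be saved. For states of rank two, the known bounds are about $1.4^k$ and $2^k$. We show that almost nothing can be saved once the $r$ terms are far apart: the rank of $k$ copies is at least $(r(1-\epsilon))^k$ for every $k$, where $\epsilon$ is exponentially small in the distance between the terms. In particular, $k$ copies of the $N$-mode GHZ state have rank at least $(2-4\cdot 0.8^N)^k$. For states supported on a good binary code, we show that the rank equals the size of the support, that keeping the largest amplitudes is an essentially optimal approximation, and that the approximate rank of tensor powers grows essentially at the rate of the Shannon entropy. The case of the four-mode magic state is not settled here.
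\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Matchgates and Gaussian Rank}

Valiant \cite{valiant} showed that matchgate circuits can be simulated classically in polynomial time, and Terhal and DiVincenzo \cite{td} identified them with evolutions of noninteracting fermions. The states they produce are called \emph{Gaussian}. The same vectors appear in counting complexity as standard signatures of planar matchgates, and in geometry as pure spinors.

Copies of any pure non-Gaussian fermionic state make matchgate computation universal \cite{hebenstreit}. One can still simulate such a computation by writing its input as a sum of Gaussian states and following each term, at a cost polynomial in the number of terms \cite{bg,dk,rok}. Linear combinations of matchgates are used in the same way to count perfect matchings in nonplanar graphs \cite{cx}. The least possible number of terms for a state $\psi$ is its \emph{Gaussian rank} $\chi(\psi)$. Allowing limits gives the \emph{border rank} $\bchi(\psi)\le\chi(\psi)$.

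Inputs are usually tensor products, and expanding term by term gives $\chi(\psi^{\otimes k})\le\chi(\psi)^k$. This expansion uses only Gaussian states that factor across the $k$ copies. Those form a family with $O(k)$ parameters, whereas general Gaussian states have order $k^2$ parameters. It is therefore natural to ask whether Gaussian states that entangle the copies lead to much shorter expansions. Ordinary tensor rank can be strictly submultiplicative \cite{cjz}, and for stabilizer rank such savings underlie the standard simulation algorithms \cite{bbccgh}.

\subsection{Lower Bounds on Gaussian Rank}

For even $N$, let $\GHZ_N=\ket{0^N}+\ket{1^N}$. The smallest non-Gaussian example is $\GHZ_4$, the matchgate magic state. Cudby and Strelchuk \cite{cs} found no expansion of two or three copies of it that beats the trivial one, and conjectured that none exists.

Exponential lower bounds were obtained only recently. Reardon-Smith \cite{rs} proved that $k$ copies of the magic state have rank $\Omega(1.4^k)$, and pointed to the gap between this and $2^k$ as an open problem. Wei, Wu, Liu and Liu \cite{wwll} proved exponential bounds, robust to approximation, for the powers of every pure non-Gaussian state. Both papers treat larger states by reducing them to four modes. Matsuda, Hoshino, Oshikawa and Ashida \cite{mhoa} gave a lower bound on approximate rank that does not assume a product structure.

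To our knowledge, these results leave open whether the trivial expansion is close to optimal for \emph{any} non-Gaussian state. For instance, they are consistent with a bound $\chi(\psi^{\otimes k})=O(1.5^k)$ for all states $\psi$ of rank two.

\subsection{Our Results and Techniques}

We show that there is no such general saving. The \emph{distance} between two Gaussian states, defined in Section~\ref{sec:prelims}, is the number of modes in which they differ. On computational basis states it is the Hamming distance.

\begin{thm}[Direct Product Theorem]
\label{thm:main}
Let $\psi$ be a sum of $r\ge2$ Gaussian states of the same parity at pairwise distance at least $d$. For every $k\ge1$,
\[
\bigl(r(1-\epsilon)\bigr)^k\le\bchi(\psi^{\otimes k})\le\chi(\psi^{\otimes k})\le r^k,
\qquad
\epsilon=\min\bigl\{1,\ 3(r-1)(4/5)^{\lfloor d/(2r-2)\rfloor}\bigr\}.
\]
If the $r$ states are multiples of computational basis states, then the same holds with $\epsilon=\min\{1,\ 2(r-1)(4/5)^d\}$.
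\end{thm}

The error does not depend on $k$, on the coefficients, or on the number of modes. For $\GHZ_N$ the base is $2-4(4/5)^N$, which exceeds $1.57$ at $N=10$ and $1.99$ at $N=30$.

For sums of basis states we can say more, even when the number of terms is exponential in the number of modes.

\begin{thm}[Rank Equals Sparsity, informal]
\label{thm:sparse-informal}
A state whose support is a code $C$ of minimum distance $d$, with $2|C|^2\le(5/4)^d$, has rank and border rank exactly $|C|$. If $C$ is a Reed--Muller code of rate tending to some $R\in(0,0.227)$, then both ranks are $(1-o(1))|C|$.
\end{thm}

The amplitudes of such a state behave like the singular values of a matrix, in the sense of the Eckart--Young theorem.

\begin{thm}[Optimal Approximation, informal]
\label{thm:approx-informal}
Let $\psi$ be a unit vector supported on a well-separated set of strings. Up to a small error, no sum of $s$ Gaussian states approximates $\psi$ better than its own $s$ largest terms. At any fixed fidelity strictly between $0$ and $1$, the approximate rank of $\psi^{\otimes k}$ has growth rate equal, up to a small error, to the Shannon entropy of the squared amplitudes.
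\end{thm}

These theorems determine the growth rate in the limit of large distance. They do not improve the base $1.4$ for $\GHZ_4$, and they do not give exact multiplicativity for a fixed state and all $k$.

The proofs start from the fact that the operators of degree at most $j$ map every Gaussian state onto a space of the same dimension, namely the size of a Hamming ball of radius $j$. Comparing this dimension with the corresponding one for $\psi$ is a flattening argument of the kind used in \cite{rs,wwll}, and we claim no novelty for it. We average over $j$ so that the resulting bound is exactly multiplicative. Multiplicativity of flattening bounds for tensors was observed in \cite{cjz}.

The new step is to read the averaged bound as a probability of correct decoding. Averaging turns the Hamming ball into a random set $e$ of modes. An operator that reads and flips the modes in $e$ sends $\psi$ to the single basis vector $\ket{x\oplus e}$, provided that the codeword $x$ is determined by its bits in $e$. This is decoding from erasures. The vectors obtained in this way are distinct if $x$ can be recovered from $x\oplus e$. This is decoding from errors. When both decoders usually succeed, each codeword contributes almost a full ball. For Gaussian states in arbitrary position there is no common basis, so we construct a separate basis for each term and bound the overlaps between the balls by their dimensions.

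\subsection{Organization}

Section~\ref{sec:prelims} contains definitions and standard facts. Section~\ref{sec:measure} sets up the multiplicative lower bound. Section~\ref{sec:codes} treats states supported on codes and proves Theorem~\ref{thm:sparse-informal}, and Section~\ref{sec:approx} proves Theorem~\ref{thm:approx-informal}. Section~\ref{sec:general} treats arbitrary Gaussian states and proves Theorem~\ref{thm:main}, using a linear algebra lemma from Appendix~\ref{app:frames}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Background}

We identify a string $e\in\{0,1\}^n$ with a subset of $[n]$, write $|e|$ for its size, and write $x|_e$ for the restriction of $x$ to $e$. Put $B_j=\sum_{i\le j}\binom ni$, where $n$ will be clear from context. A string is \emph{$\tau$-random} if its bits are independent and each is $1$ with probability $\tau$. Logarithms are to base $2$, and $h$ is the binary entropy function.

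The state space of $n$ modes is $S_n=(\C^2)^{\otimes n}$. Let $c_i=Z^{\otimes(i-1)}\otimes|0\rangle\langle1|\otimes I^{\otimes(n-i)}$, and let $V$ be the span of $c_1,\dots,c_n,c_1^\dagger,\dots,c_n^\dagger$. The identity $uv+vu=\beta(u,v)I$ defines a nondegenerate symmetric bilinear form $\beta$ on $V$. A subspace is \emph{isotropic} if $\beta$ vanishes on it, and \emph{Lagrangian} if it is isotropic of half the ambient dimension. Every Lagrangian subspace has a Lagrangian complement. A vector has \emph{definite parity} if $P\psi=\pm\psi$, where $P=Z^{\otimes n}$.

\begin{defn}
For nonzero $g\in S_n$, let $L(g)=\{v\in V: vg=0\}$, an isotropic subspace. We call $g$ \emph{Gaussian} if $\dim L(g)=n$. The \emph{distance} between Gaussian states $g$ and $g'$ is $n-\dim(L(g)\cap L(g'))$.
\end{defn}

Gaussian states need not be normalized. Basis states are Gaussian, tensor products of Gaussian states are Gaussian, and Gaussian states have definite parity; see \cite{chevalley}.

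\begin{defn}
The \emph{rank} $\chi(\psi)$ is the least $s$ such that $\psi$ is a sum of $s$ Gaussian states. The \emph{border rank} $\bchi(\psi)$ is the least $s$ such that $\psi$ is a limit of vectors of rank at most $s$. For a unit vector $\psi$ and $0<\delta<1$, the \emph{approximate rank} $\chi_\delta(\psi)$ is the least rank of a unit vector $\phi$ with $|\ip\phi\psi|^2\ge1-\delta$.
\end{defn}

\subsection{Frames}

\begin{defn}
A \emph{frame} for a Gaussian state $g$ is a basis $a_1,\dots,a_n,b_1,\dots,b_n$ of $V$ with $a_i\in L(g)$, $\beta(b_i,b_l)=0$ and $\beta(a_i,b_l)=\delta_{il}$. We call the $b_i$ its \emph{creators}, and write $b_e$ for the product of the $b_i$ with $i\in e$ in increasing order.
\end{defn}

Any basis of a Lagrangian complement of $L(g)$ is the list of creators of a frame. We do not require $b_i=a_i^\dagger$.

\begin{lem}
\label{lem:frame}
The vectors $b_eg$, for $e\in\{0,1\}^n$, form a basis of $S_n$. The operator $b_i$ sends $b_eg$ to $\pm b_{e\cup\{i\}}g$ if $i\notin e$, and to $0$ otherwise. The operator $a_i$ sends $b_eg$ to $\pm b_{e\setminus\{i\}}g$ if $i\in e$, and to $0$ otherwise.
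\end{lem}

\begin{proof}
The formulas follow from the anticommutation relations and $a_ig=0$. Given a nontrivial linear combination of the $b_eg$, choose a largest $e$ that occurs in it and apply all $a_i$ with $i\in e$. The result is a nonzero multiple of $g$. Hence these $2^n$ vectors are independent.
\end{proof}

\subsection{A Binomial Estimate}

The constant $4/5$ in our theorems comes from the following estimate. Its second half is the Bhattacharyya bound of coding theory.

\begin{lem}
\label{lem:binomial}
If $e$ is $\frac15$-random and $I\subseteq[n]$ has size $m$, then
\[
\Pr[e\cap I=\emptyset]=(4/5)^m
\qquad\text{and}\qquad
\Pr\bigl[|e\cap I|\ge m/2\bigr]\le(4/5)^m .
\]
\end{lem}

\begin{proof}
The first statement is immediate. By Markov's inequality, the second probability is at most $2^{-m}\,\mathbb{E}\,4^{|e\cap I|}=2^{-m}(8/5)^m$.
\end{proof}

\section{A Multiplicative Lower Bound}
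\label{sec:measure}

\subsection{Operators of Bounded Degree}

Let $F_j$ be the span of all products of at most $j$ elements of $V$, including the empty product. For $\psi\in S_n$, write $F_j\psi=\{u\psi:u\in F_j\}$.

\begin{lem}
\label{lem:ball}
If $g$ is Gaussian, then $F_jg=\spn\{b_eg:|e|\le j\}$ in any frame for $g$. For every $\psi$, we have $\dim F_j\psi\le\bchi(\psi)B_j$.
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:frame}, because each $a_i$ or $b_i$ changes $|e|$ by one. If $\psi=g_1+\dots+g_s$, then $F_j\psi\subseteq\sum_pF_jg_p$, which has dimension at most $sB_j$. Finally, $\dim F_j\psi$ is the rank of a matrix that depends linearly on $\psi$, so the inequality passes to limits.
\end{proof}

\subsection{Averaging Over the Degree}

Fix $0<\tau<1/2$ and put $t=\tau/(1-\tau)$. For a bounded sequence $u(0),u(1),\dots$, define
\[
\A[u]=\frac{1-t}{(1+t)^n}\sum_{j\ge0}t^ju(j).
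\]
This operation is linear and monotone. Since $(1-t)\sum_{j\ge|e|}t^j=t^{|e|}$, it converts counts into probabilities.

\begin{obs}
\label{obs:prob}
Let $\mathcal{E}\subseteq\{0,1\}^n$ and $u(j)=\#\{e\in\mathcal{E}:|e|\le j\}$. Then $\A[u]$ is the probability that a $\tau$-random string lies in $\mathcal{E}$. In particular, $\A[B_j]=1$.
\end{obs}

\begin{defn}
For $\psi\in S_n$, let $\mu_\tau(\psi)=\A[\dim F_j\psi]$.
\end{defn}

\begin{lem}
\label{lem:mult}
If $\psi_1,\dots,\psi_k$ have definite parity, then
\[
\bchi(\psi_1\otimes\dots\otimes\psi_k)\ \ge\ \mu_\tau(\psi_1\otimes\dots\otimes\psi_k)\ =\ \prod_{i=1}^k\mu_\tau(\psi_i).
\]
\end{lem}

\begin{proof}
The inequality follows by applying $\A$ to Lemma~\ref{lem:ball}. For the equality it suffices to treat two factors $\psi\in S_n$ and $\psi'\in S_{n'}$. The space $V$ for $n+n'$ modes is spanned by the operators $v\otimes I$ and $P\otimes v'$, where $v$ and $v'$ range over the corresponding spaces for $n$ and $n'$ modes. The operator $P$ anticommutes with each $v$ and acts on $\psi$ by a sign. Hence
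\[
F_j(\psi\otimes\psi')=\sum_{i+i'=j}F_i\psi\otimes F_{i'}\psi'.
\]
Choose a basis of $\bigcup_iF_i\psi$ that contains a basis of each $F_i\psi$. Give each basis vector $w$ the least degree $i$ with $w\in F_i\psi$. Then $(1+t)^n\mu_\tau(\psi)=\sum_wt^{\deg w}$. Do the same for $\psi'$. By the displayed identity, the vectors $w\otimes w'$ with $\deg w+\deg w'\le j$ form a basis of $F_j(\psi\otimes\psi')$. Therefore
\[
(1+t)^{n+n'}\mu_\tau(\psi\otimes\psi')=\sum_{w,w'}t^{\deg w+\deg w'},
\]
and the right side factors.
\end{proof}

\begin{example}
For $\GHZ_4$, the spaces $F_0\psi$, $F_1\psi$ and $F_2\psi$ have dimensions $1$, $9$ and $16$. Thus $\mu_\tau=(1+8t+7t^2)/(1+t)^4$. At $t=2/7$ this is $343/243\approx1.41$, in agreement with the base in \cite{rs}.
\end{example}

\section{States Supported on Codes}
\label{sec:codes}

In this section and the next, $C\subseteq\{0,1\}^n$ is a nonempty set of strings whose weights have the same parity, and
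\[
\psi=\sum_{x\in C}\psi_x\ket x,\qquad \psi_x\ne0\ \text{ for all }x\in C.
\]

\subsection{Clean Pairs}

\begin{defn}
A pair $(x,e)\in C\times\{0,1\}^n$ is \emph{clean} if
\begin{equation}
\label{eq:clean}
0<|e\cap(x\oplus x')|<\tfrac12|x\oplus x'|\qquad\text{for all }x'\in C\setminus\{x\}.
\end{equation}
Let $\eta_\tau(x)$ be the probability that $(x,e)$ is not clean when $e$ is $\tau$-random.
\end{defn}

The left inequality in \eqref{eq:clean} says that no other codeword agrees with $x$ on $e$. Since
\[
|(x\oplus e)\oplus x'|=|e|+|x\oplus x'|-2|e\cap(x\oplus x')|,
\]
the right inequality says that $x$ is the unique codeword nearest to $x\oplus e$. This gives the following.

\begin{obs}
\label{obs:inj}
The maps $(x,e)\mapsto(e,x|_e)$ and $(x,e)\mapsto x\oplus e$ are both injective on clean pairs.
\end{obs}

Lemma~\ref{lem:binomial} and a union bound also give
\begin{equation}
\label{eq:eta}
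\eta_{1/5}(x)\le2\sum_{x'\in C\setminus\{x\}}(4/5)^{|x\oplus x'|}.
\end{equation}

For $e\subseteq[n]$ and $z\in\{0,1\}^e$, let $K_{e,z}\in F_{|e|}$ be the product, over $i\in e$ in increasing order, of $c_i$ if $z_i=1$ and $c_i^\dagger$ if $z_i=0$. For every string $x$,
\begin{equation}
\label{eq:K}
K_{e,z}\ket x=
\begin{cases}
\pm\ket{x\oplus e}&\text{if }x|_e=z,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Rank Equals Sparsity}

\begin{thm}[Rank Equals Sparsity, formal]
\label{thm:sparse}
For every $0<\tau<1/2$,
\[
|C|-\sum_{x\in C}\eta_\tau(x)\ \le\ \mu_\tau(\psi)\ \le\ \bchi(\psi)\ \le\ \chi(\psi)\ \le\ |C|.
\]
\end{thm}

\begin{proof}
Only the first inequality needs proof. If $(x,e)$ is clean, then \eqref{eq:K} gives $K_{e,x|_e}\psi=\pm\psi_x\ket{x\oplus e}$, so $\ket{x\oplus e}\in F_{|e|}\psi$. By Observation~\ref{obs:inj}, distinct clean pairs give distinct basis vectors. Hence
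\[
\dim F_j\psi\ \ge\ \sum_{x\in C}\#\{e:(x,e)\text{ is clean and }|e|\le j\}.
\]
Now apply $\A$ and use Observation~\ref{obs:prob}.
\end{proof}

\begin{cor}
\label{cor:distance}
If $|C|=r\ge 2$ and $C$ has minimum distance at least $d$, then
\[
\mu_{1/5}(\psi)\ge r\bigl(1-2(r-1)(4/5)^d\bigr).
\]
If $2r^2\le(5/4)^d$, then $\bchi(\psi)=\chi(\psi)=r$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:sparse} with \eqref{eq:eta}. Under the last hypothesis the lower bound exceeds $r-1$, and ranks are integers.
\end{proof}

Codes of positive relative distance and sufficiently small positive rate satisfy $2r^2\le(5/4)^d$ for large $n$. The corollary thus gives exact ranks that are exponential in $n$. For higher rates we use two theorems from coding theory.

\begin{thm}[\cite{kkmpsu,as}]
\label{thm:rm}
Consider a sequence of Reed--Muller codes with lengths tending to infinity and rates tending to $R\in(0,1)$. The block error probability of maximum-likelihood decoding tends to zero on the binary erasure channel with any fixed erasure probability below $1-R$ \cite{kkmpsu}. It also tends to zero on the binary symmetric channel with any fixed crossover probability $\tau<1/2$ satisfying $R<1-h(\tau)$ \cite{as}.
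\end{thm}

\begin{cor}
\label{cor:rm}
Let $C$ run through such a sequence with $R<0.227$, and let $\tau=0.227$. Then $\max_x\eta_\tau(x)=o(1)$. Consequently every state with support $C$ has rank and border rank $(1-o(1))|C|$.
\end{cor}

\begin{proof}
Reed--Muller codes of rate below one have only even weights. By linearity, $\eta_\tau(x)$ does not depend on $x$. Let the decoders break ties uniformly at random.

If the left inequality in \eqref{eq:clean} fails, then a decoder that sees only $x|_e$ errs with probability at least $1/2$. This is the erasure channel with erasure probability $1-\tau<1-R$. If the right inequality fails, then a decoder that sees $x\oplus e$ errs with probability at least $1/2$. This is the symmetric channel with crossover probability $\tau$, and $1-h(\tau)>0.227>R$. By Theorem~\ref{thm:rm}, both failures have probability $o(1)$. The last statement follows from Theorem~\ref{thm:sparse}.
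\end{proof}

\section{Optimal Approximation}
\label{sec:approx}

Now assume that $\psi$ is a unit vector. Put
\[
p_x=|\psi_x|^2,\qquad \eta=\sum_{x\in C}p_x\,\eta_\tau(x),
\]
where $0<\tau<1/2$ is arbitrary. If $C$ has minimum distance $d$ and $\tau=1/5$, then $\eta\le2(|C|-1)(4/5)^d$ by \eqref{eq:eta}.

\subsection{An Isometric Flattening}

For $\phi\in S_n$, let $W_j(\phi)$ be the matrix whose rows are the vectors $B_j^{-1/2}K_{e,z}\phi$, for $|e|\le j$ and $z\in\{0,1\}^e$. By \eqref{eq:K}, each pair $(x,e)$ with $x\in\{0,1\}^n$ and $|e|\le j$ contributes the entry $\pm B_j^{-1/2}\phi_x$ in row $(e,x|_e)$ and column $x\oplus e$. The sign does not depend on $\phi$. Distinct pairs occupy distinct positions, and all other entries vanish. Therefore $W_j$ preserves inner products, where matrices carry the Frobenius inner product. Its rows lie in $F_j\phi$, so by Lemma~\ref{lem:ball} the matrix $W_j(\phi)$ has rank at most $\chi(\phi)B_j$.

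\begin{lem}
\label{lem:robust}
Let $T\subseteq C\times\{0,1\}^n$. Let $\theta$ be the probability that $(x,e)\notin T$ when $x$ is drawn from $p$ and $e$ is an independent $\tau$-random string. Then there is a $j$ with the following property. Let $G$ be obtained from $W_j(\psi)$ by keeping only the entries contributed by pairs in $T$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values, padded with zeros. Every unit vector $\phi$ with $\chi(\phi)\le s$ satisfies
\[
|\ip\phi\psi|\le\Bigl(\sum_{i\le sB_j}\sigma_i^2\Bigr)^{1/2}+\sqrt\theta .
\]
\end{lem}

\begin{proof}
Let $u(j)=\sum_xp_x\,\#\{e:(x,e)\notin T,\ |e|\le j\}$. By Observation~\ref{obs:prob}, $\A[u]=\theta=\A[\theta B_j]$. Hence $u(j)\le\theta B_j$ for some $j$. For this $j$, the squared Frobenius norm of $W_j(\psi)-G$ is $u(j)/B_j\le\theta$. Thus
\[
|\ip\phi\psi|=|\langle W_j(\phi),W_j(\psi)\rangle|\le|\langle W_j(\phi),G\rangle|+\sqrt\theta .
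\]
The matrix $W_j(\phi)$ has Frobenius norm one and rank at most $sB_j$. Von Neumann's trace inequality and the Cauchy--Schwarz inequality bound the first term as claimed.
\end{proof}

\subsection{Keeping the Largest Amplitudes}

\begin{thm}[Optimal Approximation, one copy]
\label{thm:truncate}
Let $P_s$ be the sum of the $s$ largest values of $p_x$, where $1\le s\le|C|$. Then
\[
\sqrt{P_s}\ \le\ \sup\bigl\{|\ip\phi\psi|:\|\phi\|=1,\ \chi(\phi)\le s\bigr\}\ \le\ \sqrt{P_s}+\sqrt\eta .
\]
\end{thm}

\begin{proof}
For the lower bound, keep the $s$ largest terms of $\psi$ and normalize. For the upper bound, apply Lemma~\ref{lem:robust} with $T$ the set of clean pairs, so that $\theta=\eta$. By Observation~\ref{obs:inj}, the matrix $G$ has at most one nonzero entry in each row and in each column. Its nonzero squared singular values are therefore the numbers $p_x/B_j$, with each $x$ contributing at most $B_j$ of them. The largest $sB_j$ of these sum to at most $P_s$.
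\end{proof}

Together with Corollary~\ref{cor:rm}, this determines the approximate rank of a family of stabilizer states up to a factor $1+o(1)$.

\begin{cor}
For the codes in Corollary~\ref{cor:rm} and fixed $0<\delta<1$, the uniform superposition over $C$ has approximate rank $\chi_\delta=(1-\delta+o(1))|C|$.
\end{cor}

\subsection{Tensor Powers and Entropy}

Theorem~\ref{thm:truncate} says little about $\psi^{\otimes k}$ once $k$ is much larger than $1/\eta$, because some copies are then decoded incorrectly. We handle this by allowing a small fraction of such copies.

\begin{thm}[Optimal Approximation, many copies]
\label{thm:entropy}
Let $r=|C|$ and $H=-\sum_xp_x\log p_x$, and suppose that $\eta<1/2$. For every $0<\delta<1$,
\[
H-h(\eta)-2\eta\log r\ \le\ \liminf_{k\to\infty}\frac{\log\chi_\delta(\psi^{\otimes k})}{k}\ \le\ \limsup_{k\to\infty}\frac{\log\chi_\delta(\psi^{\otimes k})}{k}\ \le\ H .
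\]
\end{thm}

\begin{proof}
Fix $\gamma>0$ with $\lambda:=\eta+\gamma<1/2$. The state $\psi^{\otimes k}$ has support $C^k$ and squared amplitudes $p_x=\prod_ip_{x_i}$. By the law of large numbers, the strings with $p_x\ge2^{-k(H+\gamma)}$ have total probability $1-o(1)$. There are at most $2^{k(H+\gamma)}$ of them. Keeping only these terms and letting $\gamma\to0$ proves the upper bound.

For the lower bound, let $T$ consist of the pairs $(x,e)\in C^k\times(\{0,1\}^n)^k$ such that $p_x\le2^{-k(H-\gamma)}$ and at most $\lambda k$ of the blocks $(x_i,e_i)$ are not clean for $C$. The blocks are independent, and each fails to be clean with probability $\eta$. Hence the probability $\theta_k$ of the complement of $T$ tends to zero. Apply Lemma~\ref{lem:robust} to $\psi^{\otimes k}$ and $T$, obtaining $j$ and $G$. Here $B_j$ refers to $nk$ modes.

Every entry of $G$ has squared modulus at most $2^{-k(H-\gamma)}/B_j$. We count the nonzero entries in each row and column.

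\emph{Rows.} Fix a pair $(x,e)\in T$ that contributes to a given row. Any other contributing pair has the form $(x',e)$ with $x'|_e=x|_e$. Then $x'_i=x_i$ whenever $(x_i,e_i)$ is clean. So the row has at most $r^{\lambda k}$ nonzero entries.

\emph{Columns.} Given a column $y$, choose for each $i$ a codeword $\hat x_i$ nearest to $y_i$. If $(x,e)\in T$ and $x\oplus e=y$, then $x_i=\hat x_i$ in every clean block. Thus $x$ differs from $\hat x$ in at most $\lambda k$ blocks, and $x$ determines $e$. The column therefore has at most $\sum_{i\le\lambda k}\binom kir^i\le2^{kh(\lambda)}r^{\lambda k}$ nonzero entries.

The squared operator norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. Hence
\[
\sigma_1^2\le2^{-kE}/B_j,\qquad\text{where } E=H-\gamma-h(\lambda)-2\lambda\log r .
\]
With $s=\chi_\delta(\psi^{\otimes k})$, Lemma~\ref{lem:robust} gives $\sqrt{1-\delta}\le\sqrt{s\,2^{-kE}}+\sqrt{\theta_k}$. So $\liminf_k(\log s)/k\ge E$. Letting $\gamma\to0$ finishes the proof.
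\end{proof}

For example, for $\sqrt q\,\ket{0^N}+\sqrt{1-q}\,\ket{1^N}$ both limits lie within $O(N(4/5)^N)$ of $h(q)$.

\section{Direct Product Theorem for Arbitrary Gaussian States}
\label{sec:general}

Let $g_1,\dots,g_r\in S_n$, with $r\ge2$, be Gaussian states of the same parity at pairwise distance at least $d$. Put
\[
\psi=g_1+\dots+g_r,\qquad m=\lfloor d/(2r-2)\rfloor,\qquad\tau=1/5 .
\]
The next lemma replaces the common basis used in Section~\ref{sec:codes}. It says that, in a suitable frame for one of the states, each of the others fills its own block of $m$ modes. We prove it in Appendix~\ref{app:frames}.

\begin{lem}
\label{lem:adapted}
For each $p\in[r]$, there are a frame $a_1,\dots,a_n,b_1,\dots,b_n$ for $g_p$ and disjoint sets $I_q\subseteq[n]$ of size $m$, one for each $q\ne p$, such that $b_ig_q=0$ for all $i\in I_q$.
\end{lem}

\begin{thm}
\label{thm:general}
$\mu_{1/5}(\psi)\ge r\bigl(1-3(r-1)(4/5)^m\bigr)$.
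\end{thm}

\begin{proof}
Fix $p$, and take the frame and the sets $I_q$ from Lemma~\ref{lem:adapted}. Call $e$ \emph{good} if $0<|e\cap I_q|<m/2$ for all $q\ne p$. Define
\[
U_p(j)=\spn\{b_eg_p: e\text{ is good and }|e|\le j\}\ \subseteq\ F_jg_p .
\]
Let $\Pi_p$ be the linear map that fixes $b_eg_p$ when $e$ is good and sends it to zero otherwise. It is well defined by Lemma~\ref{lem:frame}. By Observation~\ref{obs:prob} and Lemma~\ref{lem:binomial},
\begin{equation}
\label{eq:large}
\A[\dim U_p(j)]\ge1-2(r-1)(4/5)^m .
\end{equation}

\begin{claim}
\label{claim:inside}
$U_p(j)\subseteq F_j\psi$.
\end{claim}

\begin{proof}
If $e$ is good and $q\ne p$, then $b_e$ has a factor $b_i$ with $i\in I_q$. The creators anticommute, so we may move this factor to the right, and $b_eg_q=0$. Hence $b_e\psi=b_eg_p$.
\end{proof}

\begin{claim}
\label{claim:small}
For $q\ne p$, we have $\A[\dim\Pi_p(F_jg_q)]\le(4/5)^m$.
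\end{claim}

\begin{proof}
Write $I=I_q$. Let $D=\spn\{b_i:i\in I\}$ and $V'=\spn\{a_i,b_i:i\notin I\}$. The space $L(g_q)$ is isotropic and contains $D$, so it lies in $D^\perp=D\oplus V'$. Hence $L(g_q)=D\oplus L'$, where $L'=L(g_q)\cap V'$ is Lagrangian in $V'$. Choose a basis $b'_1,\dots,b'_{n-m}$ of a Lagrangian complement of $L'$ in $V'$. These vectors and the $a_i$ with $i\in I$ together span a Lagrangian complement of $L(g_q)$, so they are the creators of a frame for $g_q$.

By Lemma~\ref{lem:ball}, the space $F_jg_q$ is spanned by the vectors
\[
a_u\,b'_w\,g_q,\qquad u\subseteq I,\quad w\subseteq[n-m],\quad |u|+|w|\le j,
\]
where $a_u$ and $b'_w$ denote ordered products. Such a vector is killed by $a_i$ for $i\in u$ and by $b_i$ for $i\in I\setminus u$. By Lemma~\ref{lem:frame}, it is therefore a combination of vectors $b_eg_p$ with $e\cap I=I\setminus u$. So $\Pi_p$ sends it to zero unless $|u|>m/2$. Thus $\dim\Pi_p(F_jg_q)$ is at most the number of pairs $(u,w)$ with $|u|>m/2$ and $|u|+|w|\le j$. Regard $(u,w)$ as a string of length $n$, and apply Observation~\ref{obs:prob} and Lemma~\ref{lem:binomial}.
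\end{proof}

Now let $p$ vary. The map $\Pi_p$ fixes $U_p(j)$ pointwise, and $U_q(j)\subseteq F_jg_q$. Hence
\[
U_p(j)\cap\sum_{q<p}U_q(j)\ \subseteq\ \sum_{q<p}\Pi_p(F_jg_q).
\]
Adding the spaces $U_p(j)$ one at a time and using Claim~\ref{claim:inside}, we obtain
\[
\dim F_j\psi\ \ge\ \sum_p\dim U_p(j)-\sum_p\sum_{q<p}\dim\Pi_p(F_jg_q).
\]
Apply $\A$. By \eqref{eq:large} and Claim~\ref{claim:small},
\[
\mu_{1/5}(\psi)\ \ge\ r-\Bigl(2r(r-1)+\binom r2\Bigr)(4/5)^m\ \ge\ r-3r(r-1)(4/5)^m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is the term-by-term expansion. By Lemma~\ref{lem:mult}, $\bchi(\psi^{\otimes k})\ge\mu_{1/5}(\psi)^k$. Since $\mu_{1/5}(\psi)\ge0$, Theorem~\ref{thm:general} gives the general lower bound, and Corollary~\ref{cor:distance} gives the bound for basis states.
\end{proof}

The same proof applies to a product of different states, with each factor contributing its own $r(1-\epsilon)$. It also yields a statement about gates. Call a linear map a \emph{Gaussian operator} if it sends every Gaussian state to a Gaussian state or to zero.

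\begin{cor}
Let $N\ge4$ be even and let $\alpha$ be real with $\sin2\alpha\ne0$. Any expression of $\exp(i\alpha X^{\otimes N})^{\otimes k}$ as a sum of Gaussian operators has at least $(2-4(4/5)^N)^k$ terms.
\end{cor}

\begin{proof}
Apply the expression to the all-zero state. This writes $(\cos\alpha\,\ket{0^N}+i\sin\alpha\,\ket{1^N})^{\otimes k}$ as a sum of at most as many Gaussian states. Now use Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For general Gaussian states, Theorem~\ref{thm:main} becomes effective when $d$ is a sufficiently large multiple of $r\log r$. This requirement is optimal up to the logarithm. Indeed, for even $d$ the Gaussian states $(\ket{00}+z\ket{11})^{\otimes d/2}$, with $z\in\C$, are at pairwise distance $d$ and span a space of dimension $d/2+1$. A sum of any number of them therefore has rank at most $d/2+1$.
\end{remark}

\appendix

\section{Constructing Adapted Frames}
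\label{app:frames}

\begin{proof}[Proof of Lemma~\ref{lem:adapted}]
Write $L_q=L(g_q)$. We choose $m$ vectors from each $L_q$ with $q\ne p$, one vector at a time. We maintain that the chosen vectors are independent and that their span $W$ is isotropic and satisfies $W\cap L_p=0$.

Suppose that $w=\dim W<(r-1)m$ and that the next vector is to come from $L_q$. Then $2w<d$, so
\[
\dim(L_q\cap W^\perp)\ \ge\ n-w\ >\ n-d+w\ \ge\ \dim\bigl(L_q\cap(L_p+W)\bigr).
\]
Hence there is a vector $v\in L_q\cap W^\perp$ outside $L_p+W$. Since $\beta(v,v)=0$, adding $v$ preserves all three conditions.

Let $b_1,\dots,b_w$, now with $w=(r-1)m$, be the chosen vectors, and let $I_q$ index those taken from $L_q$. It remains to extend them to the creators of a frame for $g_p$. Since $L_p^\perp=L_p$ and $W\cap L_p=0$, the pairing $\beta$ maps $L_p$ onto the dual of $W$. Choose $a_1,\dots,a_w\in L_p$ with $\beta(a_i,b_l)=\delta_{il}$. The span of these $2w$ vectors is nondegenerate, so its orthogonal complement $V''$ is nondegenerate of dimension $2(n-w)$. The space $L_p\cap V''=L_p\cap W^\perp$ has dimension $n-w$ and is therefore Lagrangian in $V''$. Let $b_{w+1},\dots,b_n$ be a basis of a Lagrangian complement of it in $V''$, and let $a_{w+1},\dots,a_n$ be the dual basis of $L_p\cap V''$. Together these vectors form the required frame.
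\end{proof}

\end{document}
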